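\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\fb}{\overline{f}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\Xe}{X^\epsilon}
\newcommand{\Ye}{Y^\epsilon}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumption}

\begin{document}

\title{A short proof of the strong and weak orders in the averaging principle for stochastically forced SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic partial differential equations, averaging principle, strong and weak error estimates, Gaussian integration by parts}


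\begin{abstract}
We consider a semilinear parabolic SPDE with additive noise, whose nonlinearity depends on an independent, fast, ergodic Markov process. Br\'ehier proved that the solution converges to that of the averaged equation, with strong order $\frac12$ and weak order $1$ in a very regular case, and with smaller orders in a less regular case.

We deduce all these results from a single estimate, under the same assumptions on the fast process, and we obtain the orders $\frac12$ and $1$ in both cases. The proof needs no Kolmogorov equation and no It\^o formula for the slow component. It rests on the fact that the stochastic convolution has a covariance of bounded variation in time, although its paths are rough.
\end{abstract}

\maketitle

\section{Introduction}

When a system is driven by a much faster ergodic process, its coefficients may be replaced by their averages over the invariant distribution of that process. This averaging principle goes back to Khasminskii~\cite{K} for stochastic differential equations, and to Cerrai and Freidlin~\cite{C,CF} for stochastic reaction-diffusion equations. The size of the error matters in practice, because it enters the analysis of multiscale numerical schemes.

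We study this error for the Stochastic Partial Differential Equation (SPDE)
\begin{equation}\label{eq:SPDE}
d\Xe(t)=A\Xe(t)dt+F\bigl(\Xe(t),\Ye(t)\bigr)dt+dW^Q(t),\qquad \Xe(0)=x_0.
\end{equation}
Here $A$ is the Dirichlet Laplacian on $\D=(0,1)^d$, $d\in\{1,2,3\}$, $F$ is a Nemytskii operator, and $\Ye(t)=Y(t/\epsilon)$. The Markov process $Y$ starts from $y_0$, is independent of $W^Q$, and has invariant distribution $\mu$. With $\Fb(x)=\int F(x,y)\mu(dy)$, the averaged equation is
\begin{equation}\label{eq:av}
d\Xb(t)=A\Xb(t)dt+\Fb(\Xb(t))dt+dW^Q(t),\qquad \Xb(0)=x_0.
\end{equation}

Orders of convergence were obtained in~\cite{B12} for $Q=0$, and in~\cite{FWLL} for very smooth noise. Our reference is Br\'ehier's article~\cite{B}. It proves strong order $\frac12$ and weak order $1$ when the spatial regularities of the two components add up to more than $1$. For rougher noise it obtains smaller orders by an approximation argument, and leaves their optimality open. Its method is to apply the It\^o formula to the solution of a Poisson equation. For the weak error, that solution is composed with the gradient of the solution of a Kolmogorov equation, and three derivatives of the latter must be estimated.

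R\"ockner, Xie and Yang~\cite{RXY} and Ge, Sun and Xie~\cite{GSX} extended the Poisson equation method to fully coupled systems, with a slow noise smoother than trace class. De Feo~\cite{dF} obtained strong order $\frac12$ for noise which need not be of trace class, with the supremum in time inside the expectation. He uses the exponential mixing of a dissipative, nondegenerate fast equation.

Our aim is to give a simpler proof of the three main theorems of~\cite{B}. As in that article, no mixing rate is assumed, only a bound on solutions of Poisson equations. The argument has three steps.
\begin{enumerate}
\item Both errors reduce to $\E\int\langle\theta,F(\Xe,\Ye)-\Fb(\Xe)\rangle dt$. For the strong error, $\theta=\Xe-\Xb$. For the weak error, $\theta$ solves a linear backward heat equation.
\item An ordinary integration by parts in time gains a factor $\epsilon$, at the cost of differentiating $\theta$ and $\Xe$. If $Z$ is the stochastic convolution, then $\theta$ and $\Xe-Z$ are differentiable. The only singular term is of the form $\E[\Psi(Z)\dot Z(s,\xi)]$, with $\Psi$ Lipschitz continuous.
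\item Regression on one real Gaussian variable bounds this term by the time derivative of the covariance of $Z$, which is integrable.
\end{enumerate}
The terms $A\Xe$ and $dW^Q$ are never estimated separately. This removes the trade-off between regularities, and with it the distinction between two cases. No Kolmogorov equation, Galerkin approximation or $L^p$-valued stochastic integral is needed. We also obtain weak order $1$ in the less regular case, which includes space-time white noise for $d=1$. We are not aware of an earlier proof of this improvement. On the other hand, the independence of $Y$ and $W^Q$ is essential here, and coupled systems are not covered.

Several ingredients are borrowed. The finite horizon corrector of step (2) is that of the perturbed test function method~\cite{Ku}. The use of its spatial regularity comes from~\cite[Lemma~5.2]{B}; we need only an arbitrarily small amount, and prove it directly. In numerical analysis, weak errors have been treated by linearization and duality in~\cite{CKL,AKL}, and by viewing the solution as a function of $Z$ in~\cite{BHS}. Step (3) is an elementary form of Gaussian integration by parts (Stein's lemma), whose Malliavin calculus version serves a similar purpose in~\cite{De}.

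Section~\ref{sec:setting} lists the assumptions. Section~\ref{sec:main} states the theorem and explains why it contains those of~\cite{B}. Section~\ref{sec:aux} gives estimates for the corrector and for the noise, and Section~\ref{sec:proof} carries out the three steps.

\section{Setting}\label{sec:setting}

\subsection{Notation}

We write $|\cdot|_p$ for the norm of $L^p=L^p(\D)$, $\langle u,v\rangle=\int_\D uv$, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm on $L^2$. A dot denotes a time derivative. A time $T\in(0,\infty)$ is fixed. The function
\[
\omega(t)=|t|^{-d/4}
\]
is bounded below by a positive constant on $[-T,T]$, and belongs to $L^{8/7}(-T,T)$ since $d\le3$.

\subsection{The linear operator $A$}

The kernel $K_t(\xi,\xi')$ of $e^{tA}$ is continuous and symmetric, with $0\le K_t\le Ct^{-d/2}$ and $\int_\D K_t(\xi,\cdot)\le1$. Thus $|K_t(\xi,\cdot)|_2\le C\omega(t)$, and $e^{tA}$ maps $L^2$ to continuous functions with $|e^{tA}u|_\infty\le C\omega(t)|u|_2$.

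Let $\tau\le T$, let $b(t,\xi)$ be measurable with $|b|\le L$, and let $h\in L^\infty(0,\tau;L^2)$. The mild solution of
\begin{equation}\label{eq:lin}
\dot w=Aw+bw+h
\end{equation}
is continuous in $\xi$ for $t>0$. It satisfies the following classical estimates, with $C=C(L,T)$:
\begin{align}
|w(t)|_2&\le C|w(0)|_2+C\int_0^t|h(r)|_2dr,\label{eq:L2}\\
|w(t)|_\infty&\le C\omega(t)|w(0)|_2+C\int_0^t\omega(t-r)|h(r)|_2dr,\label{eq:Linf}\\
|(-A)^{\frac12}w(t)|_2^2+\int_0^t|\dot w(r)|_2^2dr&\le C|(-A)^{\frac12}w(0)|_2^2+C\int_0^t|h(r)|_2^2dr.\label{eq:energy}
\end{align}
Indeed, Picard iteration and $K_t\ge0$ give $|w(t)|\le e^{Lt}\bigl(e^{tA}|w(0)|+\int_0^te^{(t-r)A}|h(r)|dr\bigr)$ pointwise, which implies \eqref{eq:L2} and \eqref{eq:Linf}. For \eqref{eq:energy}, multiply \eqref{eq:lin} by $\dot w$ in each eigenmode, and bound $bw$ by \eqref{eq:L2}.

\subsection{Assumptions on $F$ and $Q$}

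\begin{hyp}\label{ass:f}
One has $F(x,y)(\xi)=f(x(\xi),y(\xi))$, where $f\in\mathcal C^4(\R^2)$ has bounded derivatives of orders $1$ to $4$.
\end{hyp}

\begin{hyp}\label{ass:Q}
One has $W^Q=Q^{\frac12}W$, where $W$ is a cylindrical Wiener process, $Qf_n=q_nf_n$, $q_n\ge0$, and $(f_n)$ is an orthonormal basis of $L^2$ with $\sup_n|f_n|_\infty<\infty$. For some $\varrho\in[2,\infty]$,
\[
N:=|(q_n)|_{\ell^{\varrho/2}}<\infty\qquad\text{and}\qquad \frac d2\Bigl(1-\frac2\varrho\Bigr)<1.
\]
\end{hyp}

\subsection{Assumptions on the fast process}

The following conditions are contained in Assumptions~2.6 and~2.7 of~\cite{B}. A function $\phi:L^2\to\R$ is called admissible if, for some $q\in[2,\infty)$, it is twice Fr\'echet differentiable on $L^q$ with bounded first and second derivatives.

\begin{hyp}\label{ass:Y}
The process $Y$ is a continuous Markov process in $L^2$, independent of $W$, with generator $\mathbf L$ and invariant distribution $\mu$. It is denoted by $Y_y$ when started from $y$. There is $\gamma_{\max}\in(0,\frac12]$ such that, for all $\gamma\in[0,\gamma_{\max})$, $p\in[2,\infty)$ and $M\in\mathbb N_0$, the following hold with $C=C_{\gamma,p,M}$.
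\begin{enumerate}
\item[(a)] $\sup_{t\ge0}\E|(-A)^\gamma Y_y(t)|_p^M\le C(1+|(-A)^\gamma y|_p^M)$ and $\int|(-A)^\gamma y|_p^M\mu(dy)\le C$.
\item[(b)] If $\phi$ is admissible and, for all $y_1,y_2$,
\begin{equation}\label{eq:lip}
|\phi(y_1)-\phi(y_2)|\le C_\phi\bigl(1+|(-A)^\gamma y_1|_p^M+|(-A)^\gamma y_2|_p^M\bigr)|(-A)^\gamma(y_1-y_2)|_p,
\end{equation}
then $-\mathbf L\psi=\phi-\int\phi\,d\mu$ has a solution with $|\psi(y)|\le CC_\phi(1+|(-A)^\gamma y|_p^{M+1})$.
\end{enumerate}
\end{hyp}

We use (b) only through the following consequence of Dynkin's formula and (a): for all $t\ge0$,
\begin{equation}\label{eq:Dynkin}
\Bigl|\int_0^t\Bigl(\E\phi(Y_y(r))-\int\phi\,d\mu\Bigr)dr\Bigr|=|\psi(y)-\E\psi(Y_y(t))|\le CC_\phi\bigl(1+|(-A)^\gamma y|_p^{M+1}\bigr).
\end{equation}

\subsection{The averaged coefficient and well-posedness}

Fix a jointly measurable version of $(y,\xi)\mapsto y(\xi)$, and set $\fb(\xi,a)=\int f(a,y(\xi))\mu(dy)$. Then $\Fb(x)(\xi)=\fb(\xi,x(\xi))$, and $\partial_a\fb$, $\partial_a^2\fb$ are bounded. A prime denotes the pointwise derivative in the slow variable; for instance, $\Fb'(x)$ is the bounded function $\xi\mapsto\partial_a\fb(\xi,x(\xi))$. Let $\Ft(x,y)=F(x,y)-\Fb(x)$. Since $f$ is Lipschitz continuous,
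\begin{equation}\label{eq:Ft}
|\Ft(x,y)|_2\le C(1+|y|_2)\qquad\text{uniformly in }x.
\end{equation}

Let $Z(t)=\int_0^te^{(t-r)A}dW^Q(r)$. Its paths are continuous in $L^2$, see Section~\ref{sec:noise}. The mild solutions of \eqref{eq:SPDE} and \eqref{eq:av} are $\Xe=V+Z$ and $\Xb=\Vb+Z$, where
\begin{equation}\label{eq:V}
\dot V=AV+F(V+Z,\Ye),\qquad \dot{\Vb}=A\Vb+\Fb(\Vb+Z),\qquad V(0)=\Vb(0)=x_0.
\end{equation}
These equations have Lipschitz nonlinearities and are solved path by path.

\section{Statement of the main result}\label{sec:main}

\begin{theo}\label{th:main}
Let Assumptions~\ref{ass:f}, \ref{ass:Q} and~\ref{ass:Y} hold, and suppose that $|(-A)^{\frac12}x_0|_2+|(-A)^\gamma y_0|_4<\infty$ for some $\gamma>0$. Let $\varphi:L^2\to\R$ have a bounded and Lipschitz continuous gradient $D\varphi$. Then, for all $\epsilon\in(0,1)$,
\begin{align}
\sup_{t\in[0,T]}\E|\Xe(t)-\Xb(t)|_2^2&\le C(1+N)\epsilon,\label{eq:strong}\\
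\sup_{t\in[0,T]}\bigl|\E\varphi(\Xe(t))-\E\varphi(\Xb(t))\bigr|&\le C(1+N)\epsilon.\label{eq:weak}
\end{align}
The constants do not depend on $\epsilon$, and depend on $Q$ only through $\varrho$ and $\sup_n|f_n|_\infty$.
\end{theo}

This contains Theorems~4.5, 4.7 and~4.8 of~\cite{B}. Those theorems require $(-A)^{1-\gamma}x_0\in L^8$ and $(-A)^{\gamma+\kappa}y_0\in L^8$, with $0<\gamma<\frac12$ and $\kappa>0$. Their test functions have, in particular, bounded first and second derivatives on $L^2$. These conditions imply ours. The noise is described there by a regularity exponent $\alpha_{\max}$, and there are two cases.

\subsection*{The very regular case}
Theorems~4.5 and~4.7 of~\cite{B} assume ${\rm Tr}(Q)<\infty$ and $\alpha_{\max}+\gamma_{\max}>1$. The first condition is Assumption~\ref{ass:Q} with $\varrho=2$ and $N={\rm Tr}(Q)$, and the second is not needed. The prefactor in~\cite{B} is ${\rm Tr}(Q)$ plus a further norm of $Q^{\frac12}$. It has to be read with an additive constant, as in Lemmas~6.3 and~7.4 there, since the error does not vanish for $Q=0$. Our prefactor $1+{\rm Tr}(Q)$ is then no larger.

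\subsection*{The less regular case}
Theorem~4.8 of~\cite{B} assumes $(q_n)\in\ell^{\varrho/2}$ and $\alpha_{\max}=\frac12\bigl(1-\frac d2(1-\frac2\varrho)\bigr)\ge\gamma_{\max}>0$, so Assumption~\ref{ass:Q} holds. It gives every strong order below $\frac{\alpha_{\max}}{1+\alpha_{\max}-\gamma_{\max}}\le\frac12$, and every weak order below twice this number. Theorem~\ref{th:main} improves these orders to $\frac12$ and $1$.

\section{Auxiliary results for the corrector and the stochastic convolution}\label{sec:aux}

Fix a terminal time $\tau\in(0,T]$, and exponents $\nu,\beta$ such that
\[
\max\Bigl(\frac d4,\frac d2\Bigl(1-\frac2\varrho\Bigr)\Bigr)<\nu<1,\qquad\beta=\nu-\frac d4.
\]
Negative powers of $-A$ are bounded on $L^4$, so we may decrease $\gamma$ and assume $\gamma<\gamma_{\max}$ and $2\gamma+\nu<1$. From now on, constants are independent of $\epsilon$, $\tau$, $(q_n)$ and the parameter $\delta$ introduced below.

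\subsection{The corrector}

For $s\in[0,\tau]$, $a\in\R$ and almost every $\xi$, define
\[
\Phi_s(\xi,a)=\int_0^{(\tau-s)/\epsilon}\Bigl(\E f\bigl(a,Y_y(r)(\xi)\bigr)-\fb(\xi,a)\Bigr)dr\,\Big|_{y=\Ye(s)}.
\]
This may be differentiated twice in $a$ under the integral. For $x\in L^2$, write $\Phi_s(x)$ for the function $\xi\mapsto\Phi_s(\xi,x(\xi))$, and similarly for the derivatives. Let $\mathcal G_s$ be generated by $(\Ye(r))_{r\le s}$ and by the \emph{whole} path of $Z$. By independence and the Markov property, for $\mathcal G_s$-measurable $x$,
\begin{equation}\label{eq:Markov}
\E\Bigl[\int_s^\tau\Ft(x,\Ye(t))dt\Bigm|\mathcal G_s\Bigr]=\epsilon\Phi_s(x),\qquad
\E\Bigl[\int_s^\tau\Ft'(x,\Ye(t))dt\Bigm|\mathcal G_s\Bigr]=\epsilon\Phi'_s(x).
\end{equation}

\begin{lemma}\label{lem:B}
The function $B_s(\xi)=\max_{k\in\{0,1,2\}}\sup_{a\in\R}|\partial_a^k\Phi_s(\xi,a)|$ satisfies $|B_s|_4\le C(1+|\Ye(s)|_4)$.
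\end{lemma}

\begin{proof}
Let $k\le2$ and $x,v\in L^2$. The function $\phi(y)=\langle v,\partial_1^kf(x,y)\rangle$ is admissible, with $q=8$, and $|\phi(y_1)-\phi(y_2)|\le C|v|_{4/3}|y_1-y_2|_4$. By \eqref{eq:Dynkin} with parameters $(0,4,0)$ and duality,
\[
|\partial_a^k\Phi_s(x)|_4\le C(1+|\Ye(s)|_4)\qquad\text{for every }x\in L^2.
\]
Let $(a_i)$ enumerate the rationals. Take for $x(\xi)$ the first of $a_1,\dots,a_n$ which maximizes $|\partial_a^k\Phi_s(\xi,a_i)|$, and let $n\to\infty$ by monotone convergence.
\end{proof}

\begin{lemma}\label{lem:frac}
For $t\in(0,T]$ and $x\in D((-A)^\gamma)$,
\[
|Ae^{tA}\Phi_s(x)|_2\le Ct^{\frac\gamma2-1}\bigl(1+|(-A)^\gamma x|_2\bigr)\bigl(1+|(-A)^\gamma\Ye(s)|_4^2\bigr).
\]
\end{lemma}

\begin{proof}
Consider the quadratic form
\[
\mathcal E(u)=\langle u-e^{tA}u,u\rangle=\frac12\iint K_t(\xi,\xi')\bigl(u(\xi)-u(\xi')\bigr)^2d\xi d\xi'+\int(1-e^{tA}1)u^2.
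\]
Since $\lambda^2e^{-2\lambda}\le1-e^{-\lambda}\le\lambda^{2\gamma}$ for $\lambda\ge0$, one has $|tAe^{tA}u|_2^2\le\mathcal E(u)\le t^{2\gamma}|(-A)^\gamma u|_2^2$.

Let $u=F(x,y_1)-F(x,y_2)$. Then $u=gw$, with $w=y_1-y_2$ and $g=\int_0^1\partial_2f(x,y_2+\lambda w)d\lambda$. As $\partial_2f$ is bounded and Lipschitz continuous, $|g|\le C$ and $|g(\xi)-g(\xi')|^2\le C\sum_{z}|z(\xi)-z(\xi')|$, where $z$ runs over $x,y_1,y_2$. The Cauchy--Schwarz inequality for the measure $K_t\,d\xi d\xi'$ gives
\[
|tAe^{tA}u|_2^2\le\mathcal E(gw)\le C\mathcal E(w)+C|w|_4^2\sum_z\mathcal E(z)^{\frac12}\le Ct^\gamma\Bigl(1+\sum_z|(-A)^\gamma z|_2\Bigr)|(-A)^\gamma w|_4^2.
\]
Hence, for $|v|_2\le1$, the admissible function $\phi(y)=\langle Ae^{tA}v,F(x,y)\rangle$ satisfies \eqref{eq:lip} with $p=4$, $M=1$ and $C_\phi=Ct^{\frac\gamma2-1}(1+|(-A)^\gamma x|_2)$. Apply \eqref{eq:Dynkin} and take the supremum over $v$.
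\end{proof}

\subsection{The stochastic convolution}\label{sec:noise}

The sequence $\bigl((e^{tA}f_n)(\xi)^2\bigr)_n$ is bounded uniformly in $t$ and $\xi$, and its sum is $|K_t(\xi,\cdot)|_2^2\le Ct^{-d/2}$. As in~\cite[Section~8]{B}, H\"older's inequality gives $\sum_na_n(e^{tA}f_n)(\xi)^2\le C|(a_n)|_{\ell^p}\,t^{-\frac d2(1-\frac1p)}$ for $p\in[1,\infty]$. Take $a_n=q_n$ and $p=\frac\varrho2$; then take $a_n=q_n^2$ and $p=\max(\frac\varrho4,1)$, and integrate in $\xi$. For $0<t\le T+1$, this yields
\begin{equation}\label{eq:Q}
\sup_\xi|Q^{\frac12}K_t(\xi,\cdot)|_2^2\le CNt^{-\nu},\qquad\|e^{tA}Q\|_\HS\le CNt^{-\beta}.
\end{equation}
In particular $\|e^{tA}Q^{\frac12}\|_\HS^2\le CNt^{-\nu}$. Thus $\int_0^Tt^{-2\gamma}\|e^{tA}Q^{\frac12}\|_\HS^2dt\le CN$, which is the standard sufficient condition for $Z$ to have continuous paths in $L^2$, see~\cite[Section~5.3]{DPZ}. By the It\^o isometry, it also gives
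\begin{equation}\label{eq:Z}
\sup_{t\le T}\E|(-A)^\gamma Z(t)|_2^2\le CN.
\end{equation}

Let $\mathcal C$ be the space of continuous paths $z:[0,\tau]\to L^2$ with $z(0)=0$, extended by $0$ to negative times. For $\delta\in(0,1)$ and $z\in\mathcal C$, set
\[
z_\delta(s)=\frac1\delta\int_{s-\delta}^se^{\delta A}z(t)dt.
\]
Both $z_\delta(s,\xi)$ and $\dot z_\delta(s,\xi)$ are continuous linear functionals of $z$. Define the covariances
\[
c_{s,\xi}=\E[\dot Z_\delta(s,\xi)Z]\in\mathcal C,\qquad m_{s,\xi}=\E[\dot Z_\delta(s,\xi)Z_\delta(s,\xi)]\in\R.
\]

\begin{lemma}\label{lem:cov}
For all distinct $r,s\in(0,\tau]$,
\[
\Bigl(\int_\D|c_{s,\xi}(r)|_2^2d\xi\Bigr)^{\frac12}\le CN|s-r|^{-\beta},\qquad\sup_\xi|m_{s,\xi}|\le CNs^{-\nu}.
\]
\end{lemma}

\begin{proof}
For $\kappa\in(0,1)$ and real $r\neq s$, separating the cases $|s-r|\ge2\delta$ and $|s-r|<2\delta$ shows that
\begin{equation}\label{eq:mean}
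\frac1\delta\int_{s-\delta}^s|t-r|^{-\kappa}dt\le C_\kappa|s-r|^{-\kappa}.
\end{equation}

The cross-covariance operator of $Z(t)$ and $Z(r)$ is $R(t)=\int_0^{t\wedge r}e^{(t-u)A}Qe^{(r-u)A}du$ for $t\ge0$, and $R(t)=0$ for $t\le0$. It is continuous in $t$, and the substitution $v=t\wedge r-u$ gives
\[
\dot R(t)=\begin{cases}\int_0^rAe^{(t-r+v)A}Qe^{vA}dv,&t>r,\\[2pt]
e^{tA}Qe^{rA}-\int_0^te^{vA}QAe^{(r-t+v)A}dv,&0<t<r.\end{cases}
\]
By \eqref{eq:Q}, $\|Ae^{vA}Q\|_\HS=\|QAe^{vA}\|_\HS\le CNv^{-1-\beta}$, and so $\|\dot R(t)\|_\HS\le CN|t-r|^{-\beta}$. The function $(\xi,\xi')\mapsto c_{s,\xi}(r)(\xi')$ is the kernel of $\delta^{-1}e^{\delta A}(R(s)-R(s-\delta))$. The first estimate therefore follows from \eqref{eq:mean}.

Next, $Z_\delta(s,\xi)=\int_0^s\langle k(s-u),dW(u)\rangle$, with $k(s)=\delta^{-1}\int_{(s-\delta)^+}^sQ^{\frac12}K_{t+\delta}(\xi,\cdot)dt$. By the Cauchy--Schwarz inequality, \eqref{eq:Q} and \eqref{eq:mean},
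\[
2m_{s,\xi}=\frac{d}{ds}\E[Z_\delta(s,\xi)^2]=|k(s)|_2^2\le\frac{CN}\delta\int_{(s-\delta)^+}^st^{-\nu}dt\le CNs^{-\nu}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Gauss}
Let $G$ be a continuous linear functional of $Z$, and let $c=\E[GZ]$. Let $\Psi,L:\mathcal C\to\R$ be measurable, with $\Psi$ bounded and $|\Psi(z+\lambda c)-\Psi(z)|\le L(z)|\lambda|$ for all $z\in\mathcal C$ and $\lambda\in\R$. Then
\[
|\E[G\Psi(Z)]|\le\bigl(3\,\E[L(Z)^2]\bigr)^{\frac12}.
\]
\end{lemma}

\begin{proof}
We may assume $\sigma^2=\E[G^2]>0$. The process $Z^\perp=Z-\sigma^{-2}Gc$ and the variable $G$ are jointly Gaussian and uncorrelated, hence independent. Thus
\[
|\E[G\Psi(Z)]|=\bigl|\E[G(\Psi(Z)-\Psi(Z^\perp))]\bigr|\le\sigma^{-2}\E[G^2L(Z)].
\]
Conclude by the Cauchy--Schwarz inequality and $\E[G^4]=3\sigma^4$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Reduction to a single estimate}

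The error $\eta=\Xe-\Xb=V-\Vb$ solves
\begin{equation}\label{eq:eta}
\dot\eta=A\eta+\Fb(\Xe)-\Fb(\Xb)+\Ft(\Xe,\Ye),\qquad\eta(0)=0.
\end{equation}
Let $P$ be the pathwise solution of the linear backward equation
\begin{equation}\label{eq:P}
-\dot P=AP+\Fb'(\Xb)P,\qquad P(\tau)=D\varphi(\Xb(\tau)).
\end{equation}
By \eqref{eq:L2} and \eqref{eq:Linf} in reversed time,
\begin{equation}\label{eq:Pbound}
|P(s)|_2\le C,\qquad|P(s)|_\infty\le C\omega(\tau-s).
\end{equation}
The process $P$ is a function of $Z$ alone. Hence $P(s)$, like $\eta(s)$ and $V(s)$, is $\mathcal G_s$-measurable.

\begin{propo}\label{propo:key}
For $\theta=\eta$ and for $\theta=P$,
\[
\Bigl|\E\int_0^\tau\bigl\langle\theta(t),\Ft(\Xe(t),\Ye(t))\bigr\rangle dt\Bigr|\le C(1+N)\epsilon.
\]
\end{propo}

\begin{proof}[Proof of Theorem~\ref{th:main}, given Proposition~\ref{propo:key}]
Multiply \eqref{eq:eta} by $\eta$. Since $A\le0$ and $\Fb$ is Lipschitz continuous,
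\[
\E|\eta(\tau)|_2^2\le C\int_0^\tau\E|\eta(t)|_2^2dt+C(1+N)\epsilon.
\]
This holds for every $\tau\le T$, so Gronwall's lemma gives \eqref{eq:strong}.

By Taylor's formula, $|\varphi(\Xe(\tau))-\varphi(\Xb(\tau))-\langle P(\tau),\eta(\tau)\rangle|\le C|\eta(\tau)|_2^2$. Differentiating $\langle P,\eta\rangle$ gives
\[
\langle P(\tau),\eta(\tau)\rangle=\int_0^\tau\langle P,\Ft(\Xe,\Ye)\rangle dt+\int_0^\tau\langle P,\Fb(\Xe)-\Fb(\Xb)-\Fb'(\Xb)\eta\rangle dt.
\]
Since $\partial_a^2\fb$ is bounded, the last integrand is bounded by $C|P(t)|_\infty|\eta(t)|_2^2\le C\omega(\tau-t)|\eta(t)|_2^2$. Taking expectations, \eqref{eq:weak} follows from Proposition~\ref{propo:key} and \eqref{eq:strong}.
\end{proof}

\subsection{Pathwise estimates}

Fix the path of $Y$. Equations \eqref{eq:V} and \eqref{eq:P} make sense with any $z\in\mathcal C$ in place of $Z$, so $V$, $\Vb$, $\Xb$, $\eta$ and $P$ are functions of $z$. We denote by $\Delta$ their increment when $z$ is replaced by $z+c$, with $c\in\mathcal C$. Set
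\begin{gather*}
\Lambda=1+\Bigl(\int_0^\tau|\Ye(r)|_2^8dr\Bigr)^{\frac18},\\
\|c\|_s=\omega(\tau-s)|c(\tau)|_2+\int_0^\tau\omega(s-r)\bigl(\omega(\tau-s)+\omega(\tau-r)\bigr)|c(r)|_2dr.
\end{gather*}
The variable $\Lambda$ depends only on $Y$, and $\E[\Lambda^8]\le C$.

\begin{lemma}\label{lem:path}
Let $\theta\in\{\eta,P\}$. For all $z,c\in\mathcal C$ and $s\in[0,\tau)$:
\begin{enumerate}
\item[(i)] $|\theta(s)|_2\le C\Lambda$ and $|\theta(s)|_\infty\le C\Lambda\omega(\tau-s)$;
\item[(ii)] $\theta(s)=e^{(\tau-s)A}\theta_*+\zeta(s)$, with $|\theta_*|_2\le C$ and $\int_0^\tau|\dot\zeta(r)|_2^2dr\le C\Lambda^2$;
\item[(iii)] $|\Delta\theta(s)|_\infty+\omega(\tau-s)|\Delta V(s)|_\infty\le C\|c\|_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differences $F(x_1,y)-F(x_2,y)$ and $\Fb(x_1)-\Fb(x_2)$ have the form $b\,(x_1-x_2)$, with $|b|\le\sup|\partial_1f|$. Thus $\eta$ solves \eqref{eq:lin} with $h=\Ft(\Xe,\Ye)$. For $\theta=\eta$, (i) and (ii) follow from \eqref{eq:L2}--\eqref{eq:energy}, \eqref{eq:Ft} and $\omega\in L^{8/7}$, with $\theta_*=0$. For $\theta=P$, (i) is \eqref{eq:Pbound}. For (ii), take $\theta_*=P(\tau)$ and apply \eqref{eq:energy} to $\zeta$ in reversed time, with $b=0$ and $h=\Fb'(\Xb)P$.

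Both $\Delta V$ and $\Delta\Vb$ solve an equation \eqref{eq:lin} with $h=bc$ and zero initial value. Hence
\[
|\Delta V(s)|_\infty+|\Delta\Vb(s)|_\infty\le C\int_0^s\omega(s-r)|c(r)|_2dr,\qquad|\Delta\Xb(r)|_2\le|c(r)|_2+C\int_0^\tau|c(u)|_2du.
\]
The first bound proves (iii) for $V$ and $\eta$. Finally, $\Delta P$ solves \eqref{eq:lin} in reversed time, with $h=\Delta\bigl(\Fb'(\Xb)\bigr)P$ and $|\Delta P(\tau)|_2\le C|\Delta\Xb(\tau)|_2$. By \eqref{eq:Linf} and \eqref{eq:Pbound},
\[
|\Delta P(s)|_\infty\le C\omega(\tau-s)|\Delta\Xb(\tau)|_2+C\int_s^\tau\omega(r-s)\omega(\tau-r)|\Delta\Xb(r)|_2dr.
\]
This is at most $C\|c\|_s$, because $\int_s^\tau\omega(r-s)\omega(\tau-r)dr\le C\omega(\tau-s)$ and $\omega(\tau-s)\int_0^\tau|c(u)|_2du\le C\|c\|_s$.
\end{proof}

Return to $z=Z$, and let $X_\delta=V+Z_\delta$. Since $V$ solves \eqref{eq:lin} with $h=F(Z,\Ye)$, estimates \eqref{eq:energy} and \eqref{eq:Z} give
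\begin{equation}\label{eq:Vbound}
\E\int_0^\tau|\dot V(s)|_2^2ds+\sup_{s\le\tau}\E|(-A)^\gamma X_\delta(s)|_2^2\le C(1+N).
\end{equation}

\subsection{Proof of Proposition~\ref{propo:key}}

Let $\theta\in\{\eta,P\}$ and $t<\tau$. Both $\theta$ and $X_\delta$ belong to $H^1(0,t;L^2)$, so they are absolutely continuous in time for almost every $\xi$. For every $y\in L^2$, the scalar chain rule gives
\begin{multline*}
\langle\theta(t),\Ft(X_\delta(t),y)\rangle=\langle\theta(0),\Ft(x_0,y)\rangle\\
+\int_0^t\Bigl(\langle\dot\theta(s),\Ft(X_\delta(s),y)\rangle+\langle\theta(s)\dot X_\delta(s),\Ft'(X_\delta(s),y)\rangle\Bigr)ds.
\end{multline*}
Put $y=\Ye(t)$, integrate over $t\in(0,\tau)$, take expectations, and exchange the integrals in $s$ and $t$. Fubini's theorem applies by \eqref{eq:Ft}, \eqref{eq:Vbound} and Lemma~\ref{lem:path}: the singular part of $|\dot\theta(s)|_2$ is at most $C/(\tau-s)$, and $t$ ranges over an interval of length $\tau-s$. All factors evaluated at time $s$ are $\mathcal G_s$-measurable, so \eqref{eq:Markov} yields
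\begin{equation}\label{eq:decomp}
\E\int_0^\tau\langle\theta(t),\Ft(X_\delta(t),\Ye(t))\rangle dt=\epsilon(\I_1+\I_2+\I_3),
\end{equation}
where
\begin{align*}
\I_1&=\E\langle\theta(0),\Phi_0(x_0)\rangle+\int_0^\tau\E\langle\dot\theta(s),\Phi_s(X_\delta(s))\rangle ds,\\
\I_2&=\int_0^\tau\E\langle\theta(s)\dot V(s),\Phi'_s(X_\delta(s))\rangle ds,\\
\I_3&=\int_0^\tau\E\langle\theta(s)\dot Z_\delta(s),\Phi'_s(X_\delta(s))\rangle ds.
\end{align*}
The two lemmas below bound these terms uniformly in $\delta$.

\begin{lemma}\label{lem:I12}
One has $|\I_1|+|\I_2|\le C(1+N)^{\frac12}$.
\end{lemma}

\begin{lemma}\label{lem:I3}
One has $|\I_3|\le CN$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:I12}]
By Lemma~\ref{lem:B} and Assumption~\ref{ass:Y}(a), $\E|B_s|_4^4\le C$. By Lemma~\ref{lem:path}(i) and (ii),
\[
|\I_1|\le C\E[\Lambda|B_0|_2]+\E\int_0^\tau|\dot\zeta(s)|_2|B_s|_2ds+C\int_0^\tau\E|Ae^{(\tau-s)A}\Phi_s(X_\delta(s))|_2ds.
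\]
The first two terms are at most $C$. By Lemma~\ref{lem:frac} and \eqref{eq:Vbound}, the last integrand is at most $C(1+N)^{\frac12}(\tau-s)^{\frac\gamma2-1}$, which is integrable.

Next, $|\theta(s)|_4^2\le|\theta(s)|_2|\theta(s)|_\infty\le C\Lambda^2\omega(\tau-s)$. By H\"older's inequality and \eqref{eq:Vbound},
\[
|\I_2|\le\E\int_0^\tau|\dot V(s)|_2|\theta(s)|_4|B_s|_4ds\le C(1+N)^{\frac12}\Bigl(\int_0^\tau\omega(\tau-s)\E[\Lambda^2|B_s|_4^2]ds\Bigr)^{\frac12},
\]
and the last integral is at most $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:I3}]
Fix $s\in(0,\tau)$ and condition on the path of $Y$. This fixes $\Phi_s$, $B_s$ and $\Lambda$, and does not change the law of $Z$. Denote the conditional expectation by $\E_Z$. For $\xi$ such that $B_s(\xi)<\infty$, consider the bounded function of $z\in\mathcal C$
\[
\Psi(z)=\theta(s,\xi)\,\partial_a\Phi_s\bigl(\xi,V(s,\xi)+z_\delta(s,\xi)\bigr),
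\]
where $\theta$ and $V$ are computed from $z$. Replacing $z$ by $z+\lambda c_{s,\xi}$ changes $z_\delta(s,\xi)$ by $\lambda m_{s,\xi}$. Therefore, by Lemma~\ref{lem:path}(i) and (iii),
\begin{align*}
|\Psi(z+\lambda c_{s,\xi})-\Psi(z)|&\le B_s(\xi)\Bigl(|\Delta\theta(s)|_\infty+|\theta(s,\xi)|\bigl(|\Delta V(s)|_\infty+|\lambda m_{s,\xi}|\bigr)\Bigr)\\
&\le C|\lambda|B_s(\xi)\Bigl(\Lambda\|c_{s,\xi}\|_s+|m_{s,\xi}||\theta(s,\xi)|\Bigr).
\end{align*}
Apply Lemma~\ref{lem:Gauss} with $G=\dot Z_\delta(s,\xi)$, and integrate in $\xi$. The Cauchy--Schwarz inequality and $|\theta(s)|_2\le C\Lambda$ give
\[
\bigl|\E_Z\langle\theta(s)\dot Z_\delta(s),\Phi'_s(X_\delta(s))\rangle\bigr|\le C\Lambda|B_s|_2\Bigl[\Bigl(\int_\D\|c_{s,\xi}\|_s^2d\xi\Bigr)^{\frac12}+\sup_\xi|m_{s,\xi}|\Bigr].
\]
By Minkowski's inequality, Lemma~\ref{lem:cov} and the identity $\omega(t)|t|^{-\beta}=|t|^{-\nu}$, the bracket is at most
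\[
CN\Bigl((\tau-s)^{-\nu}+\int_0^\tau|s-r|^{-\nu}\bigl(\omega(\tau-s)+\omega(\tau-r)\bigr)dr+s^{-\nu}\Bigr).
\]
Since $\nu<1$ and $\omega$ is integrable, the integral of this quantity over $s\in(0,\tau)$ is at most $CN$. Finally, $\E[\Lambda|B_s|_2]\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo:key}]
By Lemmas~\ref{lem:I12} and~\ref{lem:I3}, the left-hand side of \eqref{eq:decomp} is bounded in absolute value by $C(1+N)\epsilon$, for every $\delta\in(0,1)$. As $\delta\to0$, $X_\delta(t)\to\Xe(t)$ in $L^2$, by continuity of $Z$. The integrand is dominated by $C\Lambda(1+|\Ye(t)|_2)$, so the bound passes to the limit. This proves the proposition, and with it Theorem~\ref{th:main}.
\end{proof}

\end{document}
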